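\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rks}{\operatorname{rk}_s}
\newcommand{\rrk}{\overline{\operatorname{rk}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\writhe}{\operatorname{wr}}
\newcommand{\vg}{\check{g}_2}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title[Symplectic rank and the minimal genus]{The range of validity of the $U_q(\gl(m|n))$ bounds on the minimal genus of virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chrisman, Davis and Poudel attach a $U_q(\gl(m|n))$ polynomial to a link diagram on a closed surface, and state that half its symplectic rank is a lower bound for the virtual genus. This statement cannot be proved at full strength, because it is false. For all $m,n\ge1$, every surface of genus at least two carries a two-crossing diagram of the virtual unknot whose polynomial has symplectic rank two. The same diagram contradicts the Carter--Silver--Williams theorem on which the original proof rests. On the torus the statement is true, and we give a short proof from a state sum. The state sum also yields two corrected statements that hold in every genus.
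\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A virtual link $L$ can be drawn on closed oriented surfaces of many different genera (Kauffman \cite{Ka}, Carter--Kamada--Saito \cite{CKS}). The least of these is its \emph{virtual $2$-genus} $\vg(L)$. Kuperberg \cite{Ku} proved that a representative of larger genus can always be destabilized. Invariants of links in a fixed thickened surface therefore give tests for minimality. Examples are the surface bracket (Dye--Kauffman \cite{DK}) and the Laplacian polynomial (Silver--Williams \cite{SW}). Carter, Silver and Williams (CSW) stated something stronger for their Alexander polynomial: a lower bound on $\vg(L)$ that can be read from any representative, minimal or not \cite[Corollary 6.2]{CSW}.

Chrisman, Davis and Poudel \cite{CDP} carried this statement over to quantum supergroups. To a diagram $D$ on a closed surface $\Sigma$ with symplectic basis $\Omega$ they assign the \emph{prismatic polynomial} $\widetilde f^{\,m|n}_{(\Sigma,\Omega,D)}$, which we abbreviate to $f_D$. Its monomials are indexed by homology classes. Its \emph{symplectic rank} $\rks(f_D)$ is the rank of the intersection form on the span $W(f_D)$ of the classes that occur. Their main theorem \cite[Theorem 6.3.4]{CDP} asserts that
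\begin{equation}\label{eq:bound}
\rks(f_D)\le 2\,\vg(L)
\end{equation}
for all $m,n\ge1$, whenever $D$ represents a non-split link with virtual link type $L$.

We set out to find a simpler proof of \eqref{eq:bound}. That goal can be met only in part, since \eqref{eq:bound} is false in the stated generality. We determine the genera of $\Sigma$ for which it holds, give a short proof there, and prove substitutes in the other genera.

\subsection{Main idea}
We write $f_D$ as a sum over labelings of the edges of $D$. Each labeling contributes the homology class of a cycle contained in $D$. So if $D$ lies in a subsurface of genus $h$, the symplectic rank is at most $2h$. All of our positive results come from this observation.

The same formula shows what goes wrong. The two crossings of a removable bigon contribute opposite terms, indexed by two cycles that differ by the boundary of the bigon. If one foot of a handle is attached inside the bigon, the virtual link is unchanged. But the two cycles are no longer homologous, and the terms no longer cancel.

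\subsection{Main result}
Let $\Sigma$ be closed, connected and oriented, of genus $g\ge1$.

\begin{theorem*}
Fix $m,n\ge1$.
\begin{enumerate}
\item If $g=1$, then \eqref{eq:bound} holds for every diagram on $\Sigma$ of a non-split link.
\item If $g\ge2$, then \eqref{eq:bound} fails: some two-crossing diagram $D$ on $\Sigma$ represents the virtual unknot and has $\rks(f_D)=2$.
\item If $L$ is non-split and $f_D$ has symplectic rank $2g$ after reduction modulo $q^{4g-4}-1$, then $\vg(L)=g$. No reduction is needed when $m=n=1$.
\item If $m=n=1$, then \eqref{eq:bound} holds for every link and every $g$ once $\rks$ is replaced by the reduced rank of Definition \ref{def:reduced}. In particular, it holds as written whenever the intersection form is nondegenerate on $W(f_D)$.
\end{enumerate}
\end{theorem*}

Parts (1) and (3) are Theorem \ref{thm:max}, part (4) is Theorem \ref{thm:reduced}, and part (2) is Theorem \ref{thm:false}. The proofs take only definitions from \cite{CDP} and \cite{CSW}, and they involve no operator groups or prismatic link groups. They use two published theorems. One is the invariance of the Reshetikhin--Turaev operator of a classical tangle. The other is Kuperberg's theorem, which is needed only for (1) and (3).

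\subsection{Application: the CSW polynomial}
The diagram in part (2) is also a counterexample to \cite[Theorem 6.1 and Corollary 6.2]{CSW}. We verify this separately with a $2\times2$ Alexander matrix, so the reader can confirm the failure without any quantum algebra. We know of no earlier record of it.

\subsection{Examples \& Calculations}
A four-crossing knot on a surface of genus two shows that, for $m\ne n$, the reduction in part (3) cannot be omitted and part (4) has no analogue. We also check the state sum against a polynomial printed in \cite{CDP}, and list the genus calculations of that paper which our results justify.

\subsection{Organization}
Section \ref{sec:state} derives the state sum. Section \ref{sec:bounds} proves the valid bounds, and Section \ref{sec:false} gives the counterexamples. The remaining calculations are in Section \ref{sec:examples}.

\section{A state sum for the prismatic polynomial}\label{sec:state}

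Sections \ref{sec:virtual} and \ref{sec:prismatic} recall the definitions and state the two results that we quote. The state sum is obtained in Section \ref{sec:sum}, and its behavior under moves in Section \ref{sec:moves}.

\subsection{Review: Virtual links \& the symplectic rank}\label{sec:virtual}
All links are oriented. A \emph{virtual link type} is a class of diagrams on closed oriented surfaces, possibly disconnected, with every component of the surface meeting the diagram. The equivalence is generated by Reidemeister moves, orientation-preserving diffeomorphisms, and adding or removing handles away from the diagram. The genus of a disconnected surface is the sum of the genera of its components. As in \cite{CSW}, a link is \emph{split} if its virtual link type has a diagram on a disconnected surface.

A link in a thickened surface is \emph{reducible} if one of its diagrams misses a simple closed curve which either is nonseparating, or cuts a component of the surface into two pieces that both meet the diagram.

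\begin{theorem}[Kuperberg {\cite[Theorem 1]{Ku}}]\label{thm:kup}
Each virtual link type has exactly one irreducible representative, up to isotopy and diffeomorphism.
\end{theorem}

Repeated surgery on such curves leads to the irreducible representative and never raises the genus. Hence that representative has genus $\vg(L)$.

Let $F=\sum_\gamma a_\gamma X^\gamma$ be a finite formal sum. The coefficients $a_\gamma$ lie in a commutative ring, and the exponents $\gamma$ lie in a real vector space with a skew form. Write $W(F)$ for the span of those $\gamma$ with $a_\gamma\ne0$, and put $\rad W=W\cap W^\perp$. The \emph{symplectic rank}
\[
\rks(F)=\dim\bigl(W(F)/\rad W(F)\bigr)
\]
is the rank of the form on $W(F)$. For $f_D$ the space is $H_1(\Sigma;\mathbb R)$ with its intersection form.

\subsection{Review: The prismatic polynomial}\label{sec:prismatic}
We restate the definition from \cite[Sections 3.3, 4.3, 6.1 and 6.2]{CDP}. The basis $\Omega=\{x_1,y_1,\dots,x_g,y_g\}$ consists of loops at a base point $\infty\notin D$. Let $\Sigma_\infty$ be the complement of a small open disc about $\infty$. A \emph{screen} is an orientation-preserving immersion $\iota\colon\Sigma_\infty\to\mathbb R^2$ that presents $\Sigma_\infty$ as a polygon with one band for each curve of $\Omega$. The classical crossings of $\iota(D)$ lie in the polygon, and virtual crossings arise where bands overlap.

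Take a vector space with basis $\xi_1,\dots,\xi_{m+n}$. Call a label $k$ \emph{even} if $k\le m$ and \emph{odd} if $k>m$, and set $|k|=0$ or $1$ accordingly. Put
\[
z=q-q^{-1},\qquad
\rho_k=\begin{cases}2k-1-m+n,&k\le m,\\ 3m+n+1-2k,&k>m,\end{cases}
\qquad \mu_k=(-1)^{|k|}q^{\rho_k}.
\]
Draw $\iota(D)$ in Morse position, with both strands pointing upward at every crossing. Then $f_D$ is $q^{(m-n)\writhe(D)}$ times the contraction of the following tensors.
\begin{enumerate}
\item[(a)] A classical crossing has \emph{type} $\varepsilon=-1$ if it is positive and $\varepsilon=+1$ if it is negative. (The opposite convention would only mirror our examples.) It multiplies $\xi_i\otimes\xi_i$ by $q^{\varepsilon}$ for even $i$ and by $-q^{-\varepsilon}$ for odd $i$. For $i\ne j$ it acts by
\[
\xi_i\otimes\xi_j\longmapsto(-1)^{|i||j|}\,\xi_j\otimes\xi_i+
\begin{cases}\varepsilon z\,\xi_i\otimes\xi_j,&\varepsilon(j-i)>0,\\0,&\text{otherwise.}\end{cases}
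\]
\item[(b)] A virtual crossing acts by $\xi_i\otimes\xi_j\mapsto(-1)^{|i||j|}q^{|i|-|j|}\,\xi_j\otimes\xi_i$.
\item[(c)] Caps and cups preserve the label $k$. Traversed from left to right, a cap contributes $\mu_k$ and a cup contributes $\mu_k^{-1}$. Traversed from right to left, each contributes $1$.
\item[(d)] Where a strand crosses a curve of $\Omega$, an even label contributes $1$. An odd label contributes the dual variable, raised to the power $\pm1$ according to the direction of crossing.
\end{enumerate}
Along an oddly labeled closed curve of class $\gamma$, the factors in (d) multiply to the monomial whose exponents are the coordinates of $\gamma$. We denote it by $X^\gamma$. Orientation conventions may negate all the $x$-exponents or all the $y$-exponents, which affects no rank below.

\begin{theorem}[see Queffelec \cite{Q}, Zhang \cite{Z}]\label{thm:rt}
On classical tangle diagrams, rules \textup{(a)} and \textup{(c)} give the Reshetikhin--Turaev operator for the vector representation of $U_q(\gl(m|n))$. It is unchanged by planar isotopy and by the second and third Reidemeister moves. The first move multiplies it by $q^{\pm(m-n)}$.
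\end{theorem}

\subsection{The state sum}\label{sec:sum}
A \emph{state} $s$ labels the edges of $D$ by $1,\dots,m+n$. A component without crossings counts as an edge. Viewed with both strands pointing upward, each crossing of type $\varepsilon$ must be of one of three kinds.
\begin{itemize}
\item \emph{Uniform:} all four edges have one label. The weight is $q^\varepsilon$ if the label is even and $-q^{-\varepsilon}$ if it is odd.
\item \emph{Straight:} the two strands have different labels and keep them. The weight is $1$.
\item \emph{Turn:} the two left edges have label $i$ and the two right edges have label $j$, where $\varepsilon(j-i)>0$. The weight is $\varepsilon z$.
\end{itemize}
Let $w(s)$ be the product of the weights. Give the uniform crossings and the turns their oriented smoothing. The edges labeled $k$ then form an embedded oriented multicurve $c_k\subset\Sigma_\infty$. Let $c$ be the collection of all the curves with odd labels, and let $\ell(s)$ be their number. Write $r$ for the total clockwise rotation number of the image of a multicurve under $\iota$, and put $\rho(s)=\sum_k\rho_k\,r(c_k)$.

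The next formula is the usual vertex-model expansion, with the virtual crossings accounted for. Sums of this kind appear in Jaeger \cite{J} and, on framed surfaces, in Turaev \cite{T1}; see also G\'omez Garc\'ia \cite{GG}.

\begin{proposition}\label{prop:sum}
For every diagram $D$ on $\Sigma_\infty$,
\begin{equation}\label{eq:sum}
f_D=q^{(m-n)\writhe(D)}\sum_s(-1)^{\ell(s)}\,w(s)\,q^{\rho(s)-[c]\cdot[D]}\,X^{[c]}.
\end{equation}
\end{proposition}

\begin{proof}
Expand the contraction in the basis $\xi_k$. Rules (b), (c) and (d) preserve the label along a strand, so the nonzero terms are indexed by states. Rule (d) gives $X^{[c]}$. The number $r$ counts left-to-right caps minus left-to-right cups, so rule (c) gives $(-1)^{r(c)}q^{\rho(s)}$.

Rules (a) and (b) together give $w(s)(-1)^\delta q^\nu$. Here $\delta$ is the number of double points of $\iota(c)$, and $\nu$ is the signed count of virtual crossings of $c$ with the evenly labeled curves. Closed curves in the plane have intersection number zero, so this count is minus the corresponding count at classical crossings. Thus $\nu=-[c]\cdot([D]-[c])=-[c]\cdot[D]$.

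It remains to recall Whitney's congruence $r(c)+\delta\equiv\ell(s)\pmod 2$. Smoothing a double point preserves $r$ and changes the number of curves by one, and an embedded plane circle has $r=\pm1$.
\end{proof}

At $q=1$ every turn has weight zero, and on a knot diagram a state without turns is constant. If there are $N$ crossings, a constant odd state has $w=(-1)^N$ at $q=1$, and $\ell\equiv N+1\pmod2$. Hence
\begin{equation}\label{eq:one}
f_D\big|_{q=1}=m-nX^{[D]}\qquad\text{for every knot diagram }D.
\end{equation}

\subsection{Reidemeister moves \& the base point}\label{sec:moves}
In \eqref{eq:sum}, only $\rho(s)$ depends on the base point and the screen. The number $r$ measures rotation against the pullback under $\iota$ of a constant vector field. By the Poincar\'e--Hopf theorem, this field has index $2-2g$ around $\infty$. Consequently,
\begin{equation}\label{eq:push}
\text{pushing an arc of a curve across $\infty$ changes $r$ by }\pm(2g-2).
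\end{equation}
The two signs correspond to pushing the arc to its left and to its right. Define
\[
\Lambda=\begin{cases}\mathbb Z[q^{\pm1}],&m=n=1,\\ \mathbb Z[q^{\pm1}]/(q^{4g-4}-1),&\text{otherwise,}\end{cases}
\]
and let $f^\Lambda_D$ be $f_D$ with its coefficients read in $\Lambda$. Note that $f_D^\Lambda=f_D$ when $g=1$.

\begin{lemma}\label{lem:moves}
Up to multiplication by a power of $q$, the polynomial $f_D$ is invariant under Reidemeister equivalence on $\Sigma_\infty$, and $f^\Lambda_D$ is invariant under Reidemeister equivalence on $\Sigma$.
\end{lemma}

\begin{proof}
Every term of \eqref{eq:sum} is unchanged by an isotopy of $\Sigma_\infty$. A Reidemeister move on $\Sigma_\infty$ takes place in a disc, and such an isotopy carries the disc into the interior of the polygon. There only rules (a) and (c) occur, so Theorem \ref{thm:rt} applies.

By general position, the only further move needed on $\Sigma$ is to push an edge across $\infty$. This matches up the states of the two diagrams. By \eqref{eq:push}, it multiplies the term of a state by $q^{\pm(2g-2)\rho_k}$, where $k$ is the label of the edge and the sign is the same for all states. The $\rho_k$ are all congruent modulo $2$, and they are equal when $m=n=1$. So the image of this factor in $\Lambda$ does not depend on $k$.
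\end{proof}

\section{Lower bounds on the virtual $2$-genus}\label{sec:bounds}

Section \ref{sec:general} treats all pairs $(m,n)$ and proves \eqref{eq:bound} on the torus. Section \ref{sec:reduced} gives, for $m=n=1$, a bound that may be computed from any representative.

\subsection{The bound for $U_q(\gl(m|n))$}\label{sec:general}

\begin{proposition}\label{prop:support}
Suppose that $D$ is Reidemeister equivalent on $\Sigma$ to a diagram in a compact subsurface $Y$ of genus $h$. Then $\rks(f^\Lambda_D)\le2h$. If the equivalence takes place on $\Sigma_\infty$, then also $\rks(f_D)\le2h$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:moves} we may assume $D\subset Y$. Every class $[c]$ in \eqref{eq:sum} then comes from $H_1(Y;\mathbb R)$, where the intersection form has rank $2h$.
\end{proof}

We now apply Kuperberg's theorem in the manner of \cite{DK} and \cite[Theorem 4.2]{SW}.

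\begin{theorem}\label{thm:max}
Let $D\subset\Sigma$ represent a non-split virtual link $L$, and let $m,n\ge1$. If $\rks(f^\Lambda_D)=2g$, then $\vg(L)=g$. In particular, \eqref{eq:bound} holds when $g=1$.
\end{theorem}

\begin{proof}
Suppose $\vg(L)<g$. By Theorem \ref{thm:kup}, the link in $\Sigma\times[0,1]$ is reducible. The reducing curve is nonseparating, since otherwise surgery on it would split $L$. The complement of an annulus about this curve has genus $g-1$, so Proposition \ref{prop:support} gives $\rks(f_D^\Lambda)\le2g-2$.

When $g=1$ we have $f^\Lambda_D=f_D$, and the rank is $0$ or $2$. In the first case \eqref{eq:bound} is trivial, and in the second $\vg(L)=1$.
\end{proof}

\subsection{The reduced rank \& $U_q(\gl(1|1))$}\label{sec:reduced}
For a linear map $\pi$ defined on $W(F)$, put $\pi F=\sum_\gamma a_\gamma X^{\pi(\gamma)}$. Terms may cancel in $\pi F$. The symplectic rank divides out the radical but ignores the cancellation that this causes. The remedy is to cancel and repeat, in a spirit similar to Turaev's reduction of based matrices \cite{T2}.

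\begin{definition}[Reduced rank]\label{def:reduced}
Let $p\colon W(F)\to W(F)/\rad W(F)$ be the quotient map. If $p$ is injective, set $\rrk(F)=\dim W(F)$. Otherwise set $\rrk(F)=\rrk(pF)$.
\end{definition}

The recursion ends because the dimension drops at each step. We always have $\rrk(F)\le\rks(F)$, with equality when the form on $W(F)$ is nondegenerate.

\begin{lemma}\label{lem:reduced}
If $\pi$ is a form-preserving linear map from $W(F)$ to a space with a skew form, then $\rrk(\pi F)=\rrk(F)$.
\end{lemma}

\begin{proof}
Induct on $\dim W(F)$. If $\pi$ is injective, it only renames the exponents. Otherwise $0\ne\ker\pi\subset\rad W(F)$. Then $p=p'\pi$ for a form-preserving map $p'$ on $\pi(W(F))$. This space contains $W(\pi F)$ and has smaller dimension than $W(F)$. By induction and Definition \ref{def:reduced},
\[
\rrk(\pi F)=\rrk(p'\pi F)=\rrk(pF)=\rrk(F).\qedhere
\]
\end{proof}

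\begin{theorem}\label{thm:reduced}
Let $m=n=1$, and let $D\subset\Sigma$ represent any virtual link $L$. Then $\rrk(f_D)$ depends only on $L$, and $\rrk(f_D)\le2\,\vg(L)$.
\end{theorem}

\begin{proof}
For a diagram $D$ on any oriented surface, let $Y$ be a regular neighborhood of $D$ and set
\[
E_D=\sum_s(-1)^{\ell(s)}\,w(s)\,q^{-[c]\cdot[D]}\,X^{[c]},\qquad [c]\in H_1(Y;\mathbb R).
\]
Since $\rho_1=\rho_2=1$, every state of a diagram on $\Sigma_\infty$ has $\rho(s)=r(D)$. So, up to a power of $q$, the polynomial $f_D$ is the image of $E_D$ under the form-preserving map $H_1(Y;\mathbb R)\to H_1(\Sigma;\mathbb R)$. Lemma \ref{lem:reduced} gives $\rrk(f_D)=\rrk(E_D)$.

The number $\rrk(E_D)$ depends only on the pair $(Y,D)$, so diffeomorphisms and handles do not change it. Given a Reidemeister move, first add handles away from it to make the surface connected and of positive genus. Lemma \ref{lem:moves} then shows that the move does not change $\rrk(E_D)$ either. Thus $\rrk(E_D)$ is an invariant of $L$. Evaluating it on a diagram of minimal genus gives $\rrk(E_D)\le\rks(E_D)\le2\,\vg(L)$.
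\end{proof}

\section{Failure of the bound in higher genus}\label{sec:false}

Section \ref{sec:fly} lists the states of a two-crossing diagram on the torus. We then place a handle in its bigon (Section \ref{sec:handle}) or the base point in its bigon (Section \ref{sec:base}).

\subsection{A two-crossing diagram}\label{sec:fly}
Take two oriented simple closed curves on a torus that cross once, and replace their crossing by a two-strand braid with two crossings $A$ and $B$. The result is the knot diagram of Figure \ref{fig:fly}, familiar as one half of Kishino's knot. Denote it by $D(\varepsilon_A,\varepsilon_B)$, according to the types of the crossings.

The edges $e_1$ (left) and $e_2$ (right) run from $A$ to $B$ and bound a bigon. The edge $d_1$ leaves $B$ on the left and enters $A$ on the right. The edge $d_2$ leaves $B$ on the right and enters $A$ on the left. The classes
\[
u=[e_1+d_1],\qquad v=[e_1+d_2]
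\]
are those of the two original curves, and $v\cdot u=1$.

\begin{figure}[htb]
\begin{tikzpicture}[scale=.95,>=stealth]
\draw[gray,dashed] (0,3)--(3,0)--(0,-3)--(-3,0)--cycle;
\draw[thick,->] (-1.5,-1.5) .. controls (-1,-1.2) and (-.4,-1) .. (0,-.7)
  .. controls (.8,-.1) and (.8,.1) .. (0,.7)
  .. controls (-.4,1) and (-1,1.2) .. (-1.5,1.5);
\fill[white] (0,-.7) circle (.15);
\fill[white] (0,.7) circle (.15);
\draw[thick,->] (1.5,-1.5) .. controls (1,-1.2) and (.4,-1) .. (0,-.7)
  .. controls (-.8,-.1) and (-.8,.1) .. (0,.7)
  .. controls (.4,1) and (1,1.2) .. (1.5,1.5);
\filldraw[fill=gray!40] (0,0) circle (.2);
\filldraw[fill=gray!40] (2,0) circle (.2);
\node at (0,-1.2) {$A$};      \node at (0,1.2) {$B$};
\node at (-.9,0) {$e_1$};     \node at (.9,0) {$e_2$};
\node at (-1.3,.95) {$d_1$};  \node at (1.3,-.95) {$d_1$};
\node at (1.3,.95) {$d_2$};   \node at (-1.3,-.95) {$d_2$};
\end{tikzpicture}
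\caption{The diagram $D(+,-)$. Opposite sides of the square are identified. In Section \ref{sec:handle} the two shaded discs are replaced by a tube.}\label{fig:fly}
\end{figure}

In any state, $\{e_1,e_2\}$ and $\{d_1,d_2\}$ carry the same pair of labels. So a state is entirely even, entirely odd, or \emph{mixed}. In a mixed state one cycle $e_i+d_j$ has an odd label $b$, the other two edges have an even label $a<b$, and $\ell=1$. The four possibilities are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
\text{odd edges}&\text{at }A&\text{at }B&\text{allowed when}&w\\ \hline
e_1,d_1&\text{straight}&\text{turn, odd on the left}&\varepsilon_B=-1&-z\\
e_2,d_2&\text{straight}&\text{turn, odd on the right}&\varepsilon_B=+1&z\\
e_1,d_2&\text{turn, odd on the left}&\text{straight}&\varepsilon_A=-1&-z\\
e_2,d_1&\text{turn, odd on the right}&\text{straight}&\varepsilon_A=+1&z
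\end{array}
\end{equation}

\subsection{A handle in the bigon}\label{sec:handle}

\begin{theorem}\label{thm:false}
For every $g\ge2$ there is a two-crossing diagram $D$ of the virtual unknot on a surface of genus $g$ such that $\rks(f_D)=2$ for all $m,n\ge1$ and for every choice of basis, base point and screen.
\end{theorem}

\begin{proof}
Start with $D(+,-)$ on the torus. Remove one disc from the bigon and one from the other face, and join the two boundary circles by a tube. Add $g-2$ further handles inside a small disc away from the diagram. Call the resulting diagram $D$. Removing the handles recovers $D(+,-)$, and a second Reidemeister move then removes both crossings. So $D$ represents the virtual unknot, which is non-split and has $\vg=0$.

Let $\kappa=[e_2-e_1]$, the class of a meridian of the tube. It is nonzero because the meridian does not separate. It is orthogonal to $u$ and $v$ because the meridian misses $D$. We still have $v\cdot u=1$, since this number is computed in a neighborhood of $D$. Hence $u,v,\kappa$ are linearly independent, and $[D]=u+v+\kappa$.

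Only the first and last rows of \eqref{eq:table} are allowed. The possible exponents in \eqref{eq:sum} are therefore the four distinct classes
\[
0,\qquad u,\qquad u+\kappa,\qquad u+v+\kappa.
\]
The coefficient of $X^u$ is $z$ times a sum of $mn$ powers of $q$, and the coefficient of $X^{u+\kappa}$ is $-z$ times such a sum. Neither is zero. The coefficient of $X^{u+v+\kappa}$ is nonzero by \eqref{eq:one}. Thus $W(f_D)$ is the span of $u,v,\kappa$, on which the form has rank $2$.
\end{proof}

\begin{remark}
It would not help to require all faces of $D$ to be discs. That can be arranged by second Reidemeister moves on $\Sigma_\infty$, which preserve $W(f_D)$ by Lemma \ref{lem:moves}.
\end{remark}

\subsection{The base point in the bigon}\label{sec:base}
For $m\ne n$ there is a second obstruction, which affects even diagrams of maximal rank.

\begin{proposition}\label{prop:base}
Let $m\ne n$. There is a four-crossing knot diagram $D$ on a surface of genus two, and a choice of base point, such that $\rks(f_D)=4$ although its virtual knot type $L$ has $\vg(L)\le1$.
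\end{proposition}

\begin{proof}
Take $D(+,-)$ on one torus and $D'=D(+,+)$ on another, and use primes for the edges and classes of $D'$. Form the connected sum of the two surfaces and diagrams at a point of $d_2$ and a point of $e_1'$. Call the result $D$, and put $\infty$ in the bigon between $e_1$ and $e_2$. A second Reidemeister move across this bigon leaves a diagram with the same Gauss diagram as $D'$. Hence $\vg(L)\le1$.

Each $c_k$ has intersection number zero with the separating neck. So a state of $D$ is a pair of states of the summands that agree on $d_2$ and $e_1'$. The weights $w$ multiply and the classes $[c]$ add. The classes $[D]=u+v+u'+v'$, $u'$, $v'$ and $u$ form a basis of $H_1(\Sigma;\mathbb R)$, so it suffices to show that each occurs in $f_D$. For $[D]$ this is \eqref{eq:one}.

If $[c]=u'$, the first summand is entirely even and the odd edges are $e_2',d_1'$, with weight $z$. Divide the coefficient of $X^{u'}$ by $z$ and set $q=1$. Only the $mn$ states that are constant on the first summand survive, and each contributes $-1$. So $u'$ occurs. The same argument with $e_2',d_2'$ shows that $v'$ occurs.

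If $[c]=u$, the second summand is entirely even, say with weight $w'$. The first summand is mixed, with labels $a<b$ and odd edges $e_1,d_1$ or $e_2,d_1$. Exchanging the labels of $e_1$ and $e_2$ pairs these two kinds of state, and their weights are $-zw'$ and $zw'$. The exchange pushes $c_b$ across $\infty$ to its right and $c_a$ across $\infty$ to its left. By \eqref{eq:push}, it changes $\rho(s)$ by $2\theta(\rho_b-\rho_a)$ for a fixed sign $\theta$. The pair therefore contributes a power of $q$ times
\[
z\,w'\bigl(1-q^{2\theta(\rho_b-\rho_a)}\bigr).
\]
Divide by $z^2$ and let $q\to1$. The weight $w'$ tends to $1$ if the second summand has the constant label $a$, and to $0$ otherwise. So the coefficient of $X^u$, divided by $z^2$, tends to
\[
-\theta\sum_{a\le m<b}(\rho_b-\rho_a)=-\theta\,mn(m-n)\ne0.
\]
Here we used that $\rho_k$ has average $n$ over the even labels and average $m$ over the odd labels.
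\end{proof}

After the Reidemeister move in this proof, the rank is at most $2$ by Proposition \ref{prop:support}. Thus $\rks(f_D)$ is not invariant under Reidemeister equivalence on $\Sigma$, contrary to \cite[Lemma 6.3.2]{CDP}.

\section{Examples \& Applications}\label{sec:examples}

We close with two independent checks and with the consequences for the calculations in \cite{CDP}. None of this section is used in the proofs above.

\subsection{The right virtual trefoil}
Take $D(-,-)$ on the torus and $(m,n)=(2,1)$, so that $\writhe(D)=2$ and $(\rho_1,\rho_2,\rho_3)=(0,2,2)$. Put $\infty$ outside the bigon, and use a screen in which the curves of classes $u$ and $v$ have $r=1$ and $r=-1$. Formula \eqref{eq:sum} gives
\[
f_D=2-z(1+q^4)+(q^6-q^2)X^u+(q^2-q^{-2})X^v-q^4X^{u+v}.
\]
With $X^u=y_1^{-1}$ and $X^v=x_1$, this agrees term by term with the polynomial in \cite[Section 9.1]{CDP}.

\subsection{The CSW polynomial}
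Let $D$ be the diagram of Theorem \ref{thm:false}. It has two arcs: $d_1e_1d_2$, which passes over both crossings, and $e_2$. Work in the universal abelian cover of $\Sigma$, with deck transformations $U=X^u$, $V=X^v$ and $K=X^\kappa$. Choose lifts $\widetilde A,\widetilde B$ of the crossings that are joined by a lift of $e_1$.

Let $\alpha$ be the lifted arc passing over $\widetilde A$ and $\widetilde B$. It runs from $U^{-1}\widetilde B$ to $V\widetilde A$. Let $\beta$ be the lift of $e_2$ from $\widetilde A$ to $K\widetilde B$. The Wirtinger relations at $\widetilde A$ and $\widetilde B$ linearize to
\[
\beta=tV^{-1}\alpha+(1-t)\alpha,\qquad K^{-1}\beta=tU\alpha+(1-t)\alpha.
\]
Up to a unit, their determinant is the CSW polynomial
\[
\Delta_0=tV^{-1}+(1-t)(1-K)-tUK.
\]
The quotients of its monomials span the same space as $u,v,\kappa$. So $\Delta_0$ has symplectic rank $2$ in the sense of \cite{CSW}, while the virtual genus is $0$. This contradicts \cite[Corollary 6.2]{CSW}, and hence also \cite[Theorem 6.1]{CSW}, from which that corollary follows.

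For comparison, \eqref{eq:sum} with $m=n=1$ gives $1+(q^2-1)U(1-K)-UVK$, up to a power of $q$. This is $\Delta_0$ with $t=q^{-2}$ and $U,V,K$ inverted, up to a unit, as predicted in \cite[Section 5.3]{CDP}. Setting $K=1$ leaves $1-UV$, so the reduced rank is $0$, as Theorem \ref{thm:reduced} requires.

The gap in the proof of \cite[Theorem 6.1]{CSW} is the assertion that all the destabilizations leading to minimal genus can be made on a single diagram. Kuperberg's theorem supplies them one at a time, and the isotopy before one destabilization may sweep across the discs glued in by an earlier one. In our example the tube must be removed before the bigon can be. Indeed, Proposition \ref{prop:support} with $m=n=1$ shows that no diagram of this knot on $\Sigma$ lies in a planar subsurface.

\subsection{The genus calculations of Chrisman, Davis and Poudel}
We take the polynomials printed in \cite[Section 9]{CDP} as given. The virtual trefoil, its Whitehead double and the knot 4.99 are drawn on the torus, so Theorem \ref{thm:max} justifies the genus found for each. The generalized Kishino knots and the knot 6.70394 have $U_q(\gl(1|1))$ polynomials of maximal rank, so Theorem \ref{thm:reduced} covers them.

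The example for non-additivity of the virtual $3$-genus \cite[Section 9.7]{CDP} uses $(m,n)=(2,1)$ in genus two. By Proposition \ref{prop:base}, maximal rank alone does not prove minimality there. It would suffice to check that the rank is still $4$ modulo $q^4-1$. We have not made that computation, and we neither confirm nor refute the conclusion of that example.

\end{document}
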